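\documentclass{amsart}

\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cover}{\widetilde{\Sigma}}
\newcommand{\ent}[1]{\langle #1\rangle}
\newcommand{\double}[2]{\{\!\!\{#1,#2\}\!\!\}}

\begin{document}

\title[Linking numbers and quasi-Poisson brackets]
{Linking numbers and quasi-Poisson brackets\\ on representation spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an oriented surface with a base point on its boundary, Massuyeau and Turaev
constructed a canonical quasi-Poisson bracket on the space of $N$-dimensional
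representations of the fundamental group. We give a short proof of their theorem,
for all such surfaces and over any commutative ring. The bracket is written as a sum
of Labourie's swapping brackets over chords in the universal cover. The modified
Jacobi identity then comes down to an identity for three elements of a totally
ordered set.
\end{abstract}

\maketitle

\section{Introduction}

The traces of loops on an oriented surface $\Sigma$ are functions on the space of
$N$-dimensional representations of its fundamental group, and their Poisson brackets
are given by W.~Goldman's intersection formula \cite{Go}. If the base point lies on
$\partial\Sigma$, one can also bracket the individual matrix entries of loops.
The result is a quasi-Poisson bracket in the sense of A.~Alekseev,
Y.~Kosmann-Schwarzbach, and E.~Meinrenken \cite{AKsM}: the Jacobi identity holds up to
a term given by the Cartan trivector of $\mathfrak{gl}_N$. G.~Massuyeau and V.~Turaev
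\cite[Theorem~3.1]{MT} constructed such a bracket canonically, over any commutative
ring and without assuming that $\Sigma$ is compact.

This paper gives a short proof of their theorem in the same generality. Let $X$ be the
set of lifts of the base point to the universal cover of $\Sigma$. An ordered pair $xy$
of points of $X$, called a chord, determines an element $[x,y]$ of the fundamental
group, and two chords have a linking number $\ell$. The bracket is
$$
\{a_{ij},b_{kl}\}=\sum \ell(xy,zt)\,[x,t]_{il}\,[z,y]_{kj},
$$
where $xy$ is a chord representing $a$ and $zt$ runs over the chords representing $b$.
Finitely many points of $X$ always lie on the boundary of a disk, so they can be
ordered, and $\ell$ is expressed through the sign function $\sigma$ of the order.
The modified Jacobi identity follows from the formula
$$
\sigma(p,r)\sigma(q,r)+\sigma(q,p)\sigma(r,p)+\sigma(r,q)\sigma(p,q)
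=\begin{cases}0&\text{if } p=q=r,\\ 1&\text{otherwise.}\end{cases}
$$
The exceptional case $p=q=r$ produces the Cartan trivector.

The proof in \cite{MT} turns the homotopy intersection form of \cite{Tu} into a double
bracket by means of Fox pairings, shows by a long expansion that this double bracket is
quasi-Poisson, and passes to matrix entries through the theory of M.~Van den Bergh
\cite{VdB}. Several other approaches are known for compact surfaces. D.~Li-Bland and
P.~\v{S}evera \cite{LS} and X.~Nie \cite{Ni} treat general quadratic Lie groups and
several base points; they build the structure by the fusion of \cite{AKsM} and prove
an intersection formula for it. In characteristic zero, M.~Fairon \cite{Fa} recovers
the double bracket from a fusion theorem for double quasi-Poisson algebras.
M.~Gekhtman and E.~Rogozinnikov \cite{GR} define a double bracket on generating arcs and
check the quasi-Poisson identity on configurations of three arcs at a marked point.
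The proof below uses no double brackets, no fusion, and no decomposition of $\Sigma$.
The same formula gives the Jacobi identity, the naturality of the bracket, and its
expression by intersections. From topology we need only covering spaces, regular
neighborhoods, and the invariance of algebraic intersection numbers.

The closest earlier work, as regards the method, is that of F.~Labourie \cite{La}.
The rule ``exchange the ends of two chords and multiply by their linking number'' is
his swapping bracket for pairs of points on a circle, which he relates to Goldman's
bracket. He proves the six-point identity of our Lemma~\ref{six} for three chords with
no common endpoint, and notes that it fails otherwise \cite[Section~2.1]{La}. What we
add is the exact value of the defect, with a brief proof covering all cases at once,
and the observation that its sum over the universal cover is the Cartan term. Counting
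intersections with all translates in a covering goes back to Reidemeister, see
\cite{Pa}, \cite{Tu}. Weighting common endpoints by one half of a crossing also occurs
in \cite{La}, \cite{Ni}. The identity for $\sigma$ plays the role that the classical
Yang--Baxter equation has in the construction of Fock and Rosly \cite{FR}.

Section~\ref{statement} contains the definitions and the statement of the theorem.
Linking numbers are studied in Section~\ref{chords}. In Section~\ref{bracket} we
construct the bracket and prove the theorem.

The ground ring $\kk$ is an arbitrary commutative ring; in particular, $2$ need not be
invertible. Algebras, linear maps, and derivations are taken over $\kk$.

\section{Representation algebras and the main theorem}\label{statement}

We recall the setting of \cite{MT}. In what follows $\Sigma$ is an oriented surface,
not necessarily compact, with base point $\ast\in\partial\Sigma$. We put
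$\pi=\pi_1(\Sigma,\ast)$ and fix $N\geq1$.

\subsection{The representation algebra}

Let $A_N$ be the commutative algebra with generators $a_{ij}$, where $a\in\pi$ and
$1\leq i,j\leq N$, and relations
\begin{equation}\label{relations}
1_{ij}=\delta_{ij},\qquad (ab)_{ij}=\sum_m a_{im}b_{mj}.
\end{equation}
This is the coordinate algebra of the scheme $\Hom(\pi,\GL_N)$. In products with
matrices or vectors, $a$ stands for the matrix $(a_{ij})$. The group $G_N=\GL_N(\kk)$
acts on $A_N$ by automorphisms and the Lie algebra $\g_N=\mathfrak{gl}_N(\kk)$ acts by
derivations:
$$
g\,a_{ij}=(g^{-1}ag)_{ij},\qquad w\,a_{ij}=(aw-wa)_{ij}
\qquad (g\in G_N,\ w\in\g_N).
$$
Let $\check\pi$ be the set of conjugacy classes of $\pi$. The formula
$\tr(a)=\sum_i a_{ii}$ defines a linear map from $\kk\check\pi$ to the subalgebra
$A_N^{\g_N}$ of elements annihilated by $\g_N$.

\subsection{Quasi-Poisson brackets}\label{qP}

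In terms of the elementary matrices $E_{kl}\in\g_N$, the Cartan trivector $\phi_N$ of
the trace form acts on $f_1,f_2,f_3\in A_N$ by
\begin{equation}\label{phi}
\phi_N(f_1,f_2,f_3)=\sum_{k,l,m}
\big((E_{lm}f_1)(E_{kl}f_2)-(E_{kl}f_1)(E_{lm}f_2)\big)\,(E_{mk}f_3).
\end{equation}
A \emph{bracket} in $A_N$ is a bilinear map $\{-,-\}:A_N\times A_N\to A_N$ which is a
derivation in each variable and satisfies $\{f,h\}=-\{h,f\}$. It is
\emph{quasi-Poisson} (associated with $\phi_N$) if
\begin{gather}
\label{invariance}
g\{f,h\}=\{gf,gh\},\qquad w\{f,h\}=\{wf,h\}+\{f,wh\},\\
\label{jacobi}
\sum_{\cyc}\{f_1,\{f_2,f_3\}\}=\phi_N(f_1,f_2,f_3)
\end{gather}
for all $g\in G_N$, $w\in\g_N$, and $f,h,f_1,f_2,f_3\in A_N$. Here and below
$\sum_{\cyc}$ is the sum over the three cyclic permutations of the indices $1,2,3$.
A quasi-Poisson bracket restricts to a Poisson bracket in $A_N^{\g_N}$.

It suffices to check these identities on the generators $a_{ij}$. Indeed,
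$g^{-1}\{gf,gh\}-\{f,h\}$, $\ w\{f,h\}-\{wf,h\}-\{f,wh\}$, and both sides of
\eqref{jacobi} are derivations in each variable. For the left-hand side of
\eqref{jacobi}, this holds because the extra terms arising when $f_1=fh$ are
$$
\{f_2,f\}\{f_3,h\}+\{f_2,h\}\{f_3,f\}+\{f_3,f\}\{h,f_2\}+\{f_3,h\}\{f,f_2\}=0.
$$

\subsection{Statement of the theorem}\label{main}

Orient $\partial\Sigma$ as the boundary of $\Sigma$, and let $\nu\subset\partial\Sigma$
be a short embedded arc running in the positive direction from a point $\bullet$ to
$\ast$. Paths are composed from left to right. Given $a,b\in\pi$, choose a loop $\alpha$
at $\bullet$ and a loop $\beta$ at $\ast$ with $[\nu^{-1}\alpha\nu]=a$ and $[\beta]=b$.
We take them in general position: they meet transversely in finitely many interior
points, each traversed once by $\alpha$ and once by $\beta$. Let $\varepsilon_p=\pm1$ be
the intersection sign of $(\alpha,\beta)$ at such a point $p$. The point $p$ splits the
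loops as $\alpha=\alpha_{\bullet p}\alpha_{p\bullet}$ and
$\beta=\beta_{\ast p}\beta_{p\ast}$. The Goldman Lie bracket \cite{Go} of the conjugacy
classes of $a$ and $b$ is
$$
[a,b]_{\mathrm G}=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,\alpha_p\beta_p
\in\kk\check\pi,
$$
where $\alpha_p,\beta_p$ are the loops $\alpha,\beta$ rebased at $p$.

\begin{theor}[Massuyeau--Turaev]\label{theorem}
There is a unique bracket in $A_N$ such that, for all $a,b,\alpha,\beta$ as above,
\begin{equation}\label{formula}
\begin{split}
\{a_{ij},b_{kl}\}={}&2\sum_{p\in\alpha\cap\beta}\varepsilon_p\,
[\nu^{-1}\alpha_{\bullet p}\beta_{p\ast}]_{il}\,
[\beta_{\ast p}\alpha_{p\bullet}\nu]_{kj}\\
&+(ab)_{il}\,\delta_{kj}+\delta_{il}\,(ba)_{kj}-a_{il}\,b_{kj}-b_{il}\,a_{kj}.
\end{split}
\end{equation}
It has the following properties:
\begin{enumerate}
\item[(i)] it is quasi-Poisson;
\item[(ii)] it is independent of $\nu$ and natural with respect to
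orientation-preserving homeomorphisms of pointed surfaces;
\item[(iii)] the map $\tr:\kk\check\pi\to A_N^{\g_N}$ is a homomorphism of Lie algebras
when $\kk\check\pi$ carries the bracket $2[-,-]_{\mathrm G}$.
\end{enumerate}
\end{theor}

Formula \eqref{formula} is the one in \cite[Section~7.3]{MT}, so this is the same
bracket as in \cite{MT}.

\section{Chords and linking numbers}\label{chords}

In this section we define linking numbers in the universal cover and establish two
formulas for them. All computations take place in $\ZZ$.

\subsection{Chords}

Let $\cover$ be the universal cover of the component of $\Sigma$ containing $\ast$, with
the induced orientation. Let $X\subset\partial\cover$ be the fiber over $\ast$. The group
$\Gamma$ of deck transformations acts freely and transitively on $X$.

A \emph{chord} is an ordered pair $c=xy$ of points of $X$, possibly equal. Its
\emph{class} $[x,y]\in\pi$ is represented by the projection of any path from $x$ to $y$.
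Thus $[x,x]=1$ and $[x,y][y,z]=[x,z]$. The chords of a given class form one free orbit of
$\Gamma$. Exactly one of them starts at a given point of $X$, and exactly one ends there.

For $c=xy$, define $\partial c:X\to\ZZ$ by $\partial c(p)=\delta_{y,p}-\delta_{x,p}$. We
count the common endpoints of several chords, with signs, by
$$
\kappa(c_1,\dots,c_n)=\sum_{p\in X}\partial c_1(p)\cdots\partial c_n(p).
$$

\subsection{The linking number}\label{linking}

For $x\in X$, let $\nu_x$ be the lift of $\nu$ ending at $x$, and let $x^-$ be its initial
point. The arcs $\nu_x$ are pairwise disjoint. For chords $c=xy$ and $c'=zt$, let
$c\cdot c'$ be the algebraic intersection number of a path from $x^-$ to $y^-$ with a path
from $z$ to $t$. These paths have their ends on $\partial\cover$ and have no end in common,
so the number is unchanged by homotopies fixing the ends. As $\cover$ is simply connected,
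it depends only on $c$ and $c'$. The \emph{linking number} of the two chords is
\begin{equation}\label{ell}
\ell(c,c')=2\,c\cdot c'-\kappa(c,c').
\end{equation}
It is invariant under the diagonal action of $\Gamma$. Moreover, $\ell(c,\tau c')=0$ for all
but finitely many $\tau\in\Gamma$, because a compact subset of $\cover$ meets only finitely
many translates of another.

For elements $p,q$ of a totally ordered set, put $\sigma(p,q)=1,0,-1$ when $p<q$, $p=q$,
$p>q$, respectively.

\begin{lemma}\label{order}
Every finite set $F\subset X$ has a total order such that, for all chords $c,c'$ with
endpoints in $F$,
$$
\ell(c,c')=\sum_{p,q\in F}\partial c(p)\,\partial c'(q)\,\sigma(p,q).
$$
\end{lemma}

\begin{proof}
Since $\cover$ is connected, the arcs $\nu_p$ with $p\in F$ can be joined, one at a time,
into an embedded tree. A regular neighborhood of this tree is a disk $D\subset\cover$ whose
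boundary contains all these arcs. Remove from $D$ a boundary point outside the arcs, and
identify the rest with the closed upper half-plane, preserving the orientation. Then
$F\subset\RR$ is ordered, and the $\nu_p$ become disjoint intervals of $\RR$ with left end
$p^-$ and right end $p$. Hence
\begin{equation}\label{shift}
\sigma(p^-,q)=\sigma(p,q)+\delta_{p,q}\qquad\text{for } p,q\in F.
\end{equation}

Let $c=xy$ and $c'=zt$. We may assume that $x\neq y$ and $z\neq t$, since otherwise both
sides of the claimed formula vanish. Join $x^-$ to $y^-$ by a path going straight up to
height $2$, then horizontally, then straight down. Join $z$ to $t$ in the same way at height
$1$. The descending segment of the first path contributes to $c\cdot c'$ the number $1$ if
$z<y^-<t$, the number $-1$ if $t<y^-<z$, and $0$ otherwise. In all cases this is
$\frac12(\sigma(y^-,t)-\sigma(y^-,z))$. The ascending segment contributes
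$-\frac12(\sigma(x^-,t)-\sigma(x^-,z))$, and there are no other crossings. Therefore
$$
2\,c\cdot c'=\sum_{p,q\in F}\partial c(p)\,\partial c'(q)\,\sigma(p^-,q),
$$
and the lemma follows from \eqref{ell} and \eqref{shift}.
\end{proof}

In particular, for all chords $c,c'$ and all $z,t,u\in X$,
\begin{equation}\label{rules}
\ell(c,c')=-\ell(c',c),\qquad \ell(c,zz)=0,\qquad
\ell(c,zt)+\ell(c,tu)=\ell(c,zu).
\end{equation}

\subsection{The six-point identity}

The next lemma is the heart of the proof.

\begin{lemma}\label{six}
For any three chords $c_1=x_1y_1$, $c_2=x_2y_2$, $c_3=x_3y_3$,
$$
\sum_{\cyc}\ell(c_2,c_3)\,\ell(c_1,x_2y_3)=-\kappa(c_1,c_2,c_3).
$$
\end{lemma}

\begin{proof}
Order the set of endpoints as in Lemma~\ref{order} and put
$h_n(q)=\sum_p\partial c_n(p)\,\sigma(p,q)$, so that $\ell(c_n,zt)=h_n(t)-h_n(z)$. The
left-hand side is
$$
J=\sum_{\cyc}\ell(c_2,c_3)\,h_1(y_3)-\sum_{\cyc}\ell(c_2,c_3)\,h_1(x_2).
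$$
Shifting the indices by one turns the general term of the second sum into
$\ell(c_3,c_1)\,h_2(x_3)=-\ell(c_1,c_3)\,h_2(x_3)$. Thus
\begin{align*}
J&=\sum_{\cyc}\Big(\big(h_2(y_3)-h_2(x_3)\big)h_1(y_3)
+\big(h_1(y_3)-h_1(x_3)\big)h_2(x_3)\Big)\\
&=\sum_{\cyc}\big(h_1(y_3)h_2(y_3)-h_1(x_3)h_2(x_3)\big)\\
&=\sum_{p,q,r}\partial c_1(p)\,\partial c_2(q)\,\partial c_3(r)\,T(p,q,r),
\end{align*}
where
$$
T(p,q,r)=\sigma(p,r)\sigma(q,r)+\sigma(q,p)\sigma(r,p)+\sigma(r,q)\sigma(p,q).
$$
If $p,q,r$ are distinct, the three terms of $T$ are $1,1,-1$ in some order. If exactly two
of the points coincide, they are $1,0,0$. If all three coincide, they are $0,0,0$. So
$T(p,q,r)=1-\delta_{p,q}\delta_{q,r}$. The constant $1$ contributes nothing to $J$ because
$\sum_p\partial c_1(p)=0$, and the remaining term gives $-\kappa(c_1,c_2,c_3)$.
\end{proof}

\section{From linking numbers to the bracket}\label{bracket}

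We now construct the bracket and prove Theorem~\ref{theorem}.

\subsection{Construction}

For $a_1,\dots,a_n\in\pi$, let $\Omega(a_1,\dots,a_n)$ be the set of orbits, under the
diagonal action of $\Gamma$, of tuples of chords $(c_1,\dots,c_n)$ with classes
$a_1,\dots,a_n$. To sum over this set, one may fix any one of the chords and let each of the
others run over all chords of its class. Set
\begin{equation}\label{swap}
\{a_{ij},b_{kl}\}=\sum_{(xy,\,zt)\in\Omega(a,b)}\ell(xy,zt)\,[x,t]_{il}\,[z,y]_{kj}.
\end{equation}
By Section~\ref{linking}, the summand depends only on the orbit, and only finitely many
summands are nonzero.

\begin{lemma}\label{welldefined}
Formula \eqref{swap} extends uniquely to a bracket in $A_N$. This bracket satisfies
\eqref{invariance}.
\end{lemma}

\begin{proof}
The formula extends uniquely to an $A_N$-valued map on pairs of polynomials in the symbols
$a_{ij}$ which is a derivation in each variable. This map is skew-symmetric because $\ell$
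is. To see that it descends to $A_N$, it is therefore enough to check the relations
\eqref{relations} in the second variable. We have $\{a_{ij},1_{kl}\}=0$ since
$\ell(xy,zz)=0$. Next, fix a chord $xy$ of class $a$, and let $b,b'\in\pi$. A triple
$(z,t,u)$ with $[z,t]=b$ and $[t,u]=b'$ is determined by any one of the chords $zt$, $tu$,
$zu$, which may be an arbitrary chord of class $b$, $b'$, $bb'$, respectively. Summing over
these triples and using \eqref{rules}, we get
\begin{align*}
\Big\{a_{ij},\sum_m b_{km}b'_{ml}\Big\}
&=\sum_{(z,t,u)}\sum_m\ell(xy,zt)\,[x,t]_{im}[z,y]_{kj}\,[t,u]_{ml}\\
&\qquad+\sum_{(z,t,u)}\sum_m\ell(xy,tu)\,[z,t]_{km}\,[x,u]_{il}[t,y]_{mj}\\
&=\sum_{(z,t,u)}\ell(xy,zu)\,[x,u]_{il}\,[z,y]_{kj}\ =\ \{a_{ij},(bb')_{kl}\}.
\end{align*}

For row vectors $\xi,\xi'$ and column vectors $\eta,\eta'$ over $\kk$, formula \eqref{swap}
reads
$$
\{\xi a\eta,\ \xi'b\eta'\}=\sum\ell(xy,zt)\,\big(\xi\,[x,t]\,\eta'\big)\,
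\big(\xi'\,[z,y]\,\eta\big).
$$
Let $f=\xi a\eta$ and $h=\xi'b\eta'$. Both $g\{f,h\}$ and $\{gf,gh\}$ are obtained from the
right-hand side by replacing $\xi,\xi',\eta,\eta'$ with $\xi g^{-1},\xi'g^{-1},g\eta,g\eta'$.
Both $w\{f,h\}$ and $\{wf,h\}+\{f,wh\}$ are the sum of the four expressions obtained by
replacing one of $\xi,\xi',\eta,\eta'$ with $-\xi w,-\xi'w,w\eta,w\eta'$, respectively. This
proves \eqref{invariance} on generators, and hence in general.
\end{proof}

\subsection{The modified Jacobi identity}

It remains to compute the two sides of \eqref{jacobi} in terms of chords.

\begin{lemma}\label{quasi}
The bracket \eqref{swap} satisfies \eqref{jacobi}.
\end{lemma}

\begin{proof}
By Section~\ref{qP}, we may take $f_n=(a_n)_{i_nj_n}$ with $a_n\in\pi$ for $n=1,2,3$. Let
$\Omega=\Omega(a_1,a_2,a_3)$. For chords $c_n=x_ny_n$ of classes $a_n$, write
$$
\ent{mn}=[x_m,y_n]_{i_mj_n},\qquad
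M=\ent{13}\ent{21}\ent{32},\qquad M'=\ent{12}\ent{23}\ent{31}.
$$
We show that both sides of \eqref{jacobi} are equal to
\begin{equation}\label{common}
\sum_{\Omega}\kappa(c_1,c_2,c_3)\,(M'-M).
\end{equation}

By definition, $\{f_2,f_3\}=\sum_{\Omega(a_2,a_3)}\ell(c_2,c_3)\,\ent{23}\ent{32}$. Apply
\eqref{swap} to $\{f_1,\ent{23}\}$ with the chord $x_2y_3$ fixed, and to $\{f_1,\ent{32}\}$
with the chord $x_3y_2$ fixed. The Leibniz rule gives the finite sum
$$
\{f_1,\{f_2,f_3\}\}=\sum_{\Omega}
\Big(\ell(c_2,c_3)\,\ell(c_1,x_2y_3)\,M-\ell(c_3,c_2)\,\ell(c_1,x_3y_2)\,M'\Big).
$$
Cyclic permutations of the indices preserve $M$ and $M'$. So Lemma~\ref{six}, applied to
$(c_1,c_2,c_3)$ and to $(c_1,c_3,c_2)$, shows that the left-hand side of \eqref{jacobi} is
\eqref{common}.

For the right-hand side, fix $o\in X$. For any $a\in\pi$,
$$
E_{kl}\,a_{ij}=a_{ik}\delta_{lj}-\delta_{ik}a_{lj}
=\sum_{c=xy\text{ of class }a}\partial c(o)\,[x,o]_{ik}\,[o,y]_{lj},
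$$
the two terms coming from the chord which ends at $o$ and the chord which starts at $o$.
Multiply three such expressions and sum over $k,l,m$ using \eqref{relations}. The sums over
$k$, $l$, $m$ produce $\ent{13}$, $\ent{21}$, $\ent{32}$, respectively, so that
\begin{align*}
\sum_{k,l,m}(E_{kl}f_1)(E_{lm}f_2)(E_{mk}f_3)
&=\sum_{c_1,c_2,c_3}\partial c_1(o)\,\partial c_2(o)\,\partial c_3(o)\,M\\
&=\sum_{\Omega}\kappa(c_1,c_2,c_3)\,M.
\end{align*}
The last equality holds because $M$ is constant on each orbit, and translating a triple of
chords by all elements of $\Gamma$ amounts to letting $o$ run over $X$. Exchanging $f_1$ and
$f_2$ replaces $M$ with $M'$. Hence \eqref{phi} is also equal to \eqref{common}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem}}\label{end}

Uniqueness is clear, since a bracket is determined by its values on generators. We show that
the bracket \eqref{swap} satisfies \eqref{formula}. Fix a chord $xy$ of class $a$, and split
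\eqref{swap} into two sums according to \eqref{ell}.

The loop $\alpha$ lifts to a path $\widetilde\alpha$ from $x^-$ to $y^-$, and the lifts of
$\beta$ correspond bijectively to the chords $zt$ of class $b$. Each $p\in\alpha\cap\beta$
lifts to exactly one crossing of $\widetilde\alpha$ with a lift of $\beta$. This crossing has
sign $\varepsilon_p$, and all crossings arise in this way. For the corresponding chord $zt$,
$$
[x,t]=[\nu^{-1}\alpha_{\bullet p}\beta_{p\ast}],\qquad
[z,y]=[\beta_{\ast p}\alpha_{p\bullet}\nu].
$$
Thus the term $2\,xy\cdot zt$ gives the sum over $p$ in \eqref{formula}. The term
$$
-\kappa(xy,zt)=\delta_{y,z}+\delta_{x,t}-\delta_{y,t}-\delta_{x,z}
$$
selects four chords $zt$, for which $([x,t],[z,y])$ equals $(ab,1)$, $(1,ba)$, $(a,b)$,
$(b,a)$, respectively. They give the last four terms of \eqref{formula}.

Claim (i) is the content of Lemmas~\ref{welldefined} and~\ref{quasi}. For (ii), note that
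shortening $\nu$ does not change the numbers $c\cdot c'$, and that any two choices of $\nu$
have a common shortening. An orientation-preserving homeomorphism of pointed surfaces lifts to
the universal covers, where it preserves the boundary orientation and intersection numbers. It
therefore preserves $\ell$ and the bracket \eqref{swap}.

For (iii), put $j=i$ and $l=k$ in \eqref{formula} and sum over $i,k$. The last four terms give
$\tr(ab)+\tr(ba)-\tr(ab)-\tr(ba)=0$. The term of $p$ gives $2\varepsilon_p$ times the trace of
the loop $\nu^{-1}\alpha_{\bullet p}\beta_{p\ast}\beta_{\ast p}\alpha_{p\bullet}\nu$, which is
freely homotopic to $\alpha_p\beta_p$. Hence
$\{\tr a,\tr b\}=2\tr\,[a,b]_{\mathrm G}$. \qed

\subsection{Remarks}

1. Lemma~\ref{six} also gives the non-commutative statement behind the proof in \cite{MT}. Put
$$
\double{a}{b}=\sum_{\Omega(a,b)}\ell(xy,zt)\,[z,y]\otimes[x,t]\ \in\ \kk\pi\otimes\kk\pi.
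$$
The computation of Section~\ref{end} identifies this with the double bracket of
\cite[Section~7.2]{MT}. Applying $\double{a_1}{-}$ to the first tensor factor of
$\double{a_2}{a_3}$ yields
$$
\sum_{\Omega}\ell(c_2,c_3)\,\ell(c_1,x_3y_2)\,[x_3,y_1]\otimes[x_1,y_2]\otimes[x_2,y_3].
$$
The associated triple bracket is the cyclic sum of these expressions, the tensor factors being
permuted along with the indices. By Lemma~\ref{six}, it equals
$$
\sum_{\Omega}\kappa(c_1,c_2,c_3)\,[x_3,y_1]\otimes[x_1,y_2]\otimes[x_2,y_3].
$$
The eight ways of choosing one end of each chord give the eight terms in the definition of a
quasi-Poisson double bracket \cite[Section~4.5]{MT}. This reproves \cite[Lemma~7.2]{MT}.

2. Suppose that $\kk=\RR$ and that $\Sigma$ is compact. A basis of the free group $\pi$
identifies $\mathcal H=\Hom(\pi,\GL_N(\RR))$ with an open subset of a Euclidean space whose
coordinates $s_\lambda$ are the matrix entries of the basis elements. The algebra $A_N$ is the
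polynomial algebra in the $s_\lambda$ with the determinants inverted, so that
$$
\{f,h\}=\sum_{\lambda,\mu}\{s_\lambda,s_\mu\}\,
\frac{\partial f}{\partial s_\lambda}\,\frac{\partial h}{\partial s_\mu}.
$$
This formula defines a bivector field on $\mathcal H$. Each of \eqref{invariance},
\eqref{jacobi}, and the invariance under homeomorphisms asserts that a certain multivector
field is zero, and so may be tested on the $s_\lambda$. Theorem~\ref{theorem} thus yields the
canonical quasi-Poisson structure on the manifold $\mathcal H$, as in \cite[Theorem~8.2]{MT}.

\end{document}
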